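\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}

\title[Limit points of gaps between products of large primes]
      {On limit points of normalized gaps\\ between products of large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e_1<e_2<\cdots$ be the products of $r$ primes whose logarithmic
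sizes lie in prescribed ranges. Such a sequence has the same order of
density as the primes, and for $r=1$ it is the sequence of primes. We
show unconditionally that for every $r\ge2$, and for any choice of the
ranges, every element of $[0,\infty]$ is a limit point of
$(e_{n+1}-e_n)/\log e_n$. The case $r=1$ is a conjecture of Erd\H{o}s,
and it remains open.
\end{abstract}

\maketitle

\section{Introduction}

Write $p_n$ for the $n$th prime and $\cL$ for the set of limit points of
$(p_{n+1}-p_n)/\log p_n$. In 1955 Erd\H{o}s \cite{ERD} conjectured that
$\cL=[0,\infty]$. Only two members of $\cL$ can be named: $\infty$, by
Westzynthius \cite{WES}, and $0$, by Goldston, Pintz and
Y{\i}ld{\i}r{\i}m \cite{GPY}.

More is known about the size of $\cL$. Erd\H{o}s and Ricci \cite{RIC}
proved that it has positive measure, Hildebrand and Maier \cite{HM} that
it has positive lower density, and Pintz \cite{PIN1} that it contains an
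interval $[0,c]$. Banks, Freiberg and Maynard \cite{BFM} combined the
Maynard--Tao sieve \cite{MAY} with an Erd\H{o}s--Rankin construction to
obtain the density $1/8$. Pintz \cite{PIN2} raised this to $1/4$ and
Merikoski \cite{MER} to $1/3$; a refinement to $25/74$, due to Lin, is
reported in \cite{LAU}. These arguments show that one of several
candidates lies in $\cL$, without saying which. Very recently Lau
\cite{LAU} proved the full conjecture assuming the Elliott--Halberstam
conjecture.

The primes are the first of a family of sequences for which the same
question arises. For $r\ge1$ let $\Theta$ be a nonempty relatively open
subset of the simplex
\[
 \{(\theta_1,\dots,\theta_r):0<\theta_1<\cdots<\theta_r,\
   \theta_1+\cdots+\theta_r=1\},
\]
on which $\theta_1$ is bounded away from $0$. Let $\cE(\Theta)$ be the
set of products $n=q_1\cdots q_r$ of primes for which
\[
 \Big(\frac{\log q_1}{\log n},\dots,\frac{\log q_r}{\log n}\Big)\in\Theta .
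\]
This set has $\asymp x/\log x$ elements up to $x$. Like the primes, its
elements have no small prime factor, and the Liouville function is
constant on it. For $r=1$ it is the set of primes.

We prove the statement conjectured by Erd\H{o}s for every member of this
family other than the primes.

\begin{theorem}\label{thm:1.1}
Let $r\ge2$, let $\Theta$ be as above, and let $e_1<e_2<\cdots$ be the
elements of $\cE(\Theta)$. The set of limit points of
$(e_{n+1}-e_n)/\log e_n$ is $[0,\infty]$.
\end{theorem}

The simplest case is the following.

\begin{corollary}\label{cor:1.2}
Fix $0<\eta<1/2$. Let $e_1<e_2<\cdots$ be the integers $n$ that are
products of two distinct primes, both greater than $n^{\eta}$. Then
$(e_{n+1}-e_n)/\log e_n$ is everywhere dense in $[0,\infty)$.
\end{corollary}

\begin{proof}
Take $r=2$ and $\Theta=\{(\theta,1-\theta):\eta<\theta<1/2\}$.
\end{proof}

It should be said plainly that we fall short of Erd\H{o}s's conjecture
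itself. Our proof needs $r\ge2$, and it gives no new information about
$\cL$.

The closest earlier work on products of primes is that of Goldston,
Graham, Pintz and Y{\i}ld{\i}r{\i}m. They found bounded gaps between
products of two primes \cite{GGPY1}. Then, following an idea of
Heath-Brown \cite{HB}, they prescribed the gap by multiplying the values
of linear forms by suitable constants \cite{GGPY2}. The integers obtained
in that way have bounded prime factors, so they lie in no $\cE(\Theta)$.
To our knowledge, no specific number in $(0,\infty)$ was previously known
to be a limit point for any $\Theta$.

Theorem \ref{thm:1.1} comes from a more precise statement, in which the
gap may have any size from a large constant up to a multiple of $\log N$.

\begin{theorem}\label{thm:1.3}
Fix $r\ge2$, $\Theta$ as above, $C\ge1$ and $0<\delta<1$. There is a
number $D_0$ such that the following holds for all sufficiently large
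$N$. Whenever $D_0\le D\le C\log N$, there are $n<n'$ in $\cE(\Theta)$
with $N\le n\ll N$ and
\[
 (1-\delta)D\le n'-n\le(1+\delta)D,
\]
such that every integer strictly between $n$ and $n'$ has a prime factor
not exceeding $\log N$.
\end{theorem}

Thus the conclusion of Theorem \ref{thm:1.1} holds for every set that
contains some $\cE(\Theta)$ with $r\ge2$ and whose large elements $n$
have no prime factor up to $\log n$. For example, the primes may be
adjoined to the sequence in Corollary \ref{cor:1.2}.

\section{Notation}

The letters $p$ and $\ell$ denote primes. The functions $\mu$, $\phi$,
$\omega$, $\tau_k$, $\psi(t)$ and $\psi(t;q,a)$ have their usual
meanings, and $[d,d']$ is a least common multiple. For a set $E$ of
reals, $|E|$ is its Lebesgue measure; for a finite set it is the
cardinality. The determinant of two vectors in $\RR^2$ is written
$\det(\cdot,\cdot)$.

The parameter $N$ tends to infinity. A quantity is \emph{fixed} if it
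does not depend on $N$. Implied constants and $o(1)$ terms may depend on
fixed quantities unless we say otherwise.

\section{Outline of the proof}

The method of \cite{BFM} starts from many blocks of linear forms and
finds a point at which a proportion $\rho$ of the blocks take a prime
value. Here $\rho>0$ is a small constant. When the forms are $x+h$, this
cannot force a prescribed difference, because a periodic subset of the
line can have density close to $1/2$ and still avoid a given distance.

With two or more prime factors we can move the problem from the line to
the plane. Take vectors $\bv_1,\dots,\bv_k\in\ZZ^2$. We construct forms
$s_j(x)=m_jx+h\sigma_j$ with
\begin{equation}\label{eq:3.1}
 m_is_j(x)-m_js_i(x)=h\det(\bv_i,\bv_j),
\end{equation}
so that the fractions $s_j(x)/m_j$ are all very close together. By the
theorem of Green, Tao and Ziegler, the $m_j$ can all be taken to be
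primes of size $N^{\theta_1}$. If $s_i(x)$ and $s_j(x)$ are both products
of $r-1$ primes of the right sizes, then \eqref{eq:3.1} is a difference
of two elements of $\cE(\Theta)$. Determinants, unlike distances on the
line, cannot be avoided: for any $\rho>0$ there is a finite set of
vectors in which every subset of density $\rho$ realizes a prescribed
determinant approximately (Lemma \ref{lem:4.1}).

Two difficulties remain. First, the values $s_j(x)$ lie in one class
modulo $m_j$, and $m_j$ may far exceed their square root. We use the
large sieve and our freedom in choosing the $m_j$ to pick classes that
behave well (Lemma \ref{lem:4.2}).

Second, the two elements must be consecutive. We do not know in advance
which pair $(i,j)$ will succeed, so we must sieve out many unrelated
intervals with a single congruence condition on $x$. The classical
Erd\H{o}s--Rankin construction spends most of its primes on one interval.
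We use instead a random construction that treats any fixed number of
intervals at once (Lemma \ref{lem:6.1}).

\section{A system of linear forms}

\subsection{Preliminaries}\label{sec:4.1}

Fix $r\ge2$ and a point $\theta\in\Theta$; note that $\theta_1<1/2$. Fix
$\tau>0$ so small that $\Theta$ contains every $\theta'$ with
$\sum\theta_i'=1$ and $\max|\theta_i'-\theta_i|\le r\tau$. Then
$\theta_{i+1}-\theta_i>2r\tau$ for each $i$. Put
\[
 M=N^{\theta_1},\qquad X=N^{1-2\theta_1},\qquad S=MX,\qquad
 \kappa=\tfrac1{30}\min\{\theta_1,1-2\theta_1\},
\]
so that
\begin{equation}\label{eq:4.1}
 \min\{M,X\}\ge S^{30\kappa}.
\end{equation}

Let $\cG$ be the set of products $q_2\cdots q_{r-1}$ of primes with
$N^{\theta_i}<q_i\le N^{\theta_i+\tau}$, where $\cG=\{1\}$ if $r=2$.
Define
\[
 f(s)=\frac1{2\log S}\sum_{g\in\cG}\ \sum_{p:\,gp=s}\log p ,\qquad
 c_0=\frac12\prod_{i=2}^{r-1}\log\Big(1+\frac{\tau}{\theta_i}\Big).
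\]
Then $0<c_0\le1/2$, and $\sum_{g\in\cG}1/g=2c_0+o(1)$ by Mertens'
theorem.

We use $f(s)$ only for $S\le s\ll S$. If such an $s$ equals $gp$, then
$N^{\theta_r-(r-2)\tau}\le p\ll N^{\theta_r}$, so $p$ is the largest
prime factor of $s$. Hence $0\le f(s)\le1$. Moreover, if $f(s)>0$ then
every prime factor of $s$ exceeds $MN^{\tau}$, and
\begin{equation}\label{eq:4.2}
 ms\in\cE(\Theta)\quad\text{for every prime }m\asymp M .
\end{equation}

\subsection{Determinants in dense sets}

The next proof pigeonholes over scales, in the spirit of Bourgain's
treatment of distances in planar sets \cite{BOU}.

\begin{lemma}\label{lem:4.1}
Let $0<\rho,\delta<1$. There is a finite set $U\subset(0,\infty)^2$ such
that every subset of $U$ with more than $\rho|U|$ elements contains
vectors $\alpha,\alpha'$ with $|\det(\alpha,\alpha')-1|\le\delta$.
\end{lemma}

\begin{proof}
Let $a=4/\delta$, and take integers $J\ge3/\rho^2$ and
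$Q\ge4a^{2J}/\delta$. Put
\[
 U=\{a^j(1,1+q/Q):1\le j\le J,\ 0\le q<Q\}.
\]
Given $U'\subseteq U$ with $|U'|>\rho JQ$, let $E_j\subseteq[1,2)$ be the
union of the intervals $[1+q/Q,1+(q+1)/Q)$ for which
$a^j(1,1+q/Q)\in U'$. Then $\sum_j|E_j|>\rho J$.

Suppose that there are $\xi\in E_i$ and $\xi'\in E_j$ with
\begin{equation}\label{eq:4.3}
 1\le a^{i+j}(\xi'-\xi)\le1+\delta/2 .
\end{equation}
The determinant of the corresponding vectors of $U'$ differs from
$a^{i+j}(\xi'-\xi)$ by at most $a^{2J}/Q\le\delta/4$, and we are done. So
assume that \eqref{eq:4.3} never holds.

Put $\Phi_i(t)=|E_i+[0,t]|$. This is nondecreasing, and at most $2$ for
$t\le1$. Let $i\ne j$ and $t=a^{-i-j}$. The set $E_i+[t,(1+\delta/2)t]$
has measure $\Phi_i(\delta t/2)$ and does not meet $E_j$. Both this set
and $E_i\cap E_j$ lie in $E_i+[0,2t]$. Since $\delta t/2=2t/a$, we get
\[
 |E_i\cap E_j|\le\Phi_i(2a^{-i-j})-\Phi_i(2a^{-i-j-1}).
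\]
Summing over $j\neq i$ and telescoping gives
$\sum_{j\ne i}|E_i\cap E_j|\le2$. By the Cauchy--Schwarz inequality,
\[
 \rho^2J^2<\int_1^2\Big(\sum_j\one_{E_j}\Big)^2\le J+2J,
\]
contrary to the choice of $J$.
\end{proof}

\subsection{Prime multipliers}

For $k\ge3$, a \emph{configuration} is a list of distinct primitive
vectors $\bv_1,\dots,\bv_k\in\ZZ^2$ with positive coordinates, all
congruent to $(1,0)$ modulo $\prod_{p\le k}p$. We write
$\Delta_{ij}=\det(\bv_i,\bv_j)$. For $i\ne j$ this is nonzero, and it is
divisible by every $p\le k$. Let $C_1$ be six times the largest
coordinate sum of the $\bv_j$.

\begin{lemma}\label{lem:4.2}
Fix a configuration, a number $\epsilon>0$ and an integer $H\ge1$. Let
$N$ be large, let $w=\epsilon\log S$, and let $h\le Hw$ be a product of a
power of $2$ and a power of $3$. There are primes
$m_1,\dots,m_k\in(2M,C_1M/3]$ and integers $\sigma_1,\dots,\sigma_k\ll M$
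with the following properties.
\begin{enumerate}
\item[(i)] $m_i\sigma_j-m_j\sigma_i=\Delta_{ij}$ for all $i,j$.
\item[(ii)] For every $j$, every $q\le S^{3\kappa}$, every $a$ and every
interval $I\subseteq[S,C_1S]$,
\[
 \bigg|\sum_{\substack{s\in I,\ s\equiv a\bmod q\\ s\equiv h\sigma_j\bmod m_j}}f(s)
 -\frac1{m_j-1}\sum_{\substack{s\in I\\ s\equiv a\bmod q}}f(s)\bigg|
 \le XS^{-4\kappa}.
\]
\item[(iii)] For distinct $i,j,l$ and every integer $1\le t\le Hw$, at
most $w^{1/4}$ primes in $(\sqrt w,w]$ divide $h\Delta_{li}m_j+tm_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integer points $\bu\in(M,2M]^2$ put $m_j=\bv_j\cdot\bu$. These linear
forms are pairwise non-proportional. No prime $p$ divides their product
identically: for $p\le k$ take $\bu\equiv(1,0)$, and for $p>k$ note that
$k$ lines through the origin cannot cover $(\ZZ/p\ZZ)^2$. For such a
system, the theorem of Green, Tao and Ziegler \cite{GT1,GT2,GTZ} states
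that the number of $\bu\in(M,2M]^2$ making every form prime is
$(\mathfrak S+o(1))M^2/(\log M)^k$, with $\mathfrak S>0$.

Any such $\bu$ is primitive, because $m_1>2M$ is prime. Choose
$\bu'\in\ZZ^2$ with coordinates $O(M)$ and $\det(\bu,\bu')=1$, and put
$\sigma_j=\bv_j\cdot\bu'$. Then (i) holds. We show that (ii) and (iii)
fail for only $o(M^2/(\log M)^k)$ of these $\bu$.

For (ii), fix $q\le S^{3\kappa}$, $a\bmod q$ and $t\le C_1S$. Let $b_s$
be the restriction of $f(s)$ to $s\in[S,t]$ with $s\equiv a\bmod q$. For
a prime $m\in(M,C_1M]$ and a class $c\not\equiv0\bmod m$, put
\[
 E(m,c)=\sum_{s\equiv c\bmod m}b_s-\frac1{m-1}\sum_sb_s .
\]
The support of $b_s$ is coprime to $m$. By orthogonality and the
multiplicative large sieve inequality,
\[
 \sum_m\sum_c|E(m,c)|^2
 =\sum_m\frac1{m-1}\sum_{\chi\ne\chi_0}\Big|\sum_sb_s\chi(s)\Big|^2
 \ll\frac{(M^2+S)S}{M}.
\]
Hence the number of pairs $(m,c)$ with $|E(m,c)|>\frac14XS^{-4\kappa}$ is
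\[
 \ll S^{8\kappa}M^2\Big(\frac1X+\frac1M\Big)\ll M^2S^{-22\kappa}.
\]
Now vary $q$ and $a$, and let $t$ run over the multiples of
$S^{1-5\kappa}$. There are $O(S^{11\kappa})$ choices, so
$O(M^2S^{-11\kappa})$ pairs $(m,c)$ are exceptional for at least one of
them. Moving $t$ by at most $S^{1-5\kappa}$ changes $E(m,c)$ by
$O(XS^{-5\kappa})$. Therefore (ii) holds for $j$ unless
$(m_j,h\sigma_j\bmod m_j)$ is exceptional.

Take any $i\ne j$. By (i) we have
$m_ih\sigma_j\equiv h\Delta_{ij}\not\equiv0\bmod m_j$. So the pair
$(m_j,h\sigma_j\bmod m_j)$ determines $m_i$ modulo $m_j$. This leaves
$O(1)$ possibilities for $m_i$, and hence for $\bu$. Thus (ii) fails for
$O(M^2S^{-11\kappa})$ points $\bu$.

If (iii) fails for $i,j,l,t$, then $h\Delta_{li}m_j+tm_l$ is divisible by
a product $d$ of $\nu=\lfloor w^{1/4}\rfloor$ distinct primes from
$(\sqrt w,w]$. Here $d\le w^{\nu}<M$ and $(d,h\Delta_{li})=1$. So $m_l$
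determines $m_j$ modulo $d$, and there are $O(M^2/d)$ such $\bu$. Since
$\sum_{\sqrt w<p\le w}1/p<1$, the sum of $1/d$ is at most $1/\nu!$. Thus
(iii) fails for $O(wM^2/\nu!)$ points $\bu$, which is also acceptable.
\end{proof}

With these choices we set
\begin{equation}\label{eq:4.4}
 s_j(x)=m_jx+h\sigma_j\qquad(1\le j\le k).
\end{equation}
The identity \eqref{eq:3.1} follows from (i). For $X\le x\le2X$ we have
$s_j(x)\in[S,C_1S]$.

\section{A uniform Maynard--Tao theorem}

\subsection{Preliminaries}

We quote two results from \cite{BFM}, with the numbering of its arXiv
version. The first is its Theorem 4.2 at level $1/4$, together with the
definition (4.8) there. We have written $t$ for $N$ and $T$ for
$N^{2\epsilon}$.

\begin{lemma}\label{lem:5.1}
To each $T\ge3$ one can attach a number $Z_T$, either $1$ or a prime
$\gg\log\log T$, with the following property. For every $A>0$ there is
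$\epsilon_0>0$ such that, if $t^{2\epsilon_0}\ge T$ and $q_0<T^{1/2}$ is
squarefree with all prime factors below $T^{1/(2\log\log t)}$, then
\[
 \sum_{\substack{q<t^{1/4}\\ q_0\mid q,\ (q,Z_T)=1}}\max_{(a,q)=1}
 \Big|\psi(t;q,a)-\frac{\psi(t)}{\phi(q)}\Big|
 \ll_A\frac{t}{\phi(q_0)(\log t)^A}.
\]
\end{lemma}

Given a fixed $\epsilon\in(0,\kappa/2]$, put
\begin{equation}\label{eq:5.1}
 w=\epsilon\log S,\qquad Z=Z_{S^{4\epsilon}},\qquad
 W=\prod_{p\le w,\ p\ne Z}p,\qquad B=\frac{\phi(W)}{W}\log S .
\end{equation}
For large $N$ we have $W<S^{2\epsilon}\le S^{\kappa}$. Our sieve weights
are
\[
 \lambda_{d_1,\dots,d_k}=\one_{(d_1\cdots d_k,Z)=1}
 \sum_{\iota}\prod_{i=1}^k\mu(d_i)F_{i,\iota}\Big(\frac{\log d_i}{\log S}\Big).
\]
Here $\iota$ runs over a fixed finite set, and the $F_{i,\iota}$ are
fixed smooth real functions of compact support on $[0,\infty)$. We
require that each product $\prod_iF_{i,\iota}(t_i)$ vanish when
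$\sum t_i>\kappa$, and that
$F(t_1,\dots,t_k)=\sum_\iota\prod_iF'_{i,\iota}(t_i)$ be symmetric. Thus
$\lambda$ is bounded and is supported on $d_1\cdots d_k\le S^\kappa$.
With all integrals over $[0,\infty)$, define
\begin{gather*}
 I(F)=\int F^2\,dt_1\cdots dt_k,\qquad
 J(F)=\int\Big(\int F\,dt_k\Big)^2dt_1\cdots dt_{k-1},\\
 L(F)=\int\Big(\iint F\,dt_{k-1}\,dt_k\Big)^2dt_1\cdots dt_{k-2}.
\end{gather*}

The second result consists of Lemmas 4.4 and 4.6 of \cite{BFM}, which
rest on \cite{POLY} and \cite{MAY}.

\begin{lemma}\label{lem:5.2}
\textup{(i)} For fixed smooth compactly supported functions $F_i,G_i$ on
$[0,\infty)$,
\[
 \sideset{}{'}\sum_{\substack{d_1,\dots,d_k\\ d_1',\dots,d_k'}}\
 \prod_{i=1}^k\frac{\mu(d_i)\mu(d_i')}{[d_i,d_i']}
 F_i\Big(\frac{\log d_i}{\log S}\Big)G_i\Big(\frac{\log d_i'}{\log S}\Big)
 =\Big(\prod_{i=1}^k\int_0^\infty F_i'G_i'+o(1)\Big)B^{-k}.
\]
The dash means that $[d_1,d_1'],\dots,[d_k,d_k']$ and $WZ$ are pairwise
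coprime. The same formula holds with $\phi([d_i,d_i'])$ in the
denominators.

\textup{(ii)} For large $k$ the $F_{i,\iota}$ can be chosen so that
$I(F)>0$ and
\[
 J(F)\ge\frac23\cdot\frac{\kappa\log k}{2k}\,I(F),\qquad
 L(F)\le\frac32\Big(\frac{\kappa\log k}{2k}\Big)^2I(F).
\]
\end{lemma}

In the next theorem it is essential that the proportion
\[
 \rho=(c_0\kappa)^2/40
\]
does not depend on the number of blocks.

\begin{theorem}\label{thm:5.3}
For every $K\ge1$ there are a multiple $k\ge3$ of $K$ and a number
$\epsilon\in(0,\kappa/2]$ with the following property. Fix a
configuration of $k$ vectors, an integer $H\ge1$, and a partition of
$\{1,\dots,k\}$ into $K$ blocks of equal size. Let $N$ be large, and let
the forms \eqref{eq:4.4} be as in Lemma \ref{lem:4.2}. Suppose that
$(s_j(b),W)=1$ for all $j$. Then there is an integer $x\in(X,2X]$ with
$x\equiv b\bmod W$ such that more than $\rho K$ of the blocks contain an
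index $j$ with $f(s_j(x))>0$.
\end{theorem}

\subsection{Key estimates}

Given $k$, let $\epsilon_0$ correspond to $A=13k^2$ in Lemma
\ref{lem:5.1}, and take
$\epsilon=\min\{\kappa/2,\theta_1\epsilon_0/2\}$. Below, sums over $x$
are restricted to $X<x\le2X$ and $x\equiv b\bmod W$. We write
\[
 \nu(x)=\Big(\sum_{d_i\mid s_i(x)\ \forall i}\lambda_{d_1,\dots,d_k}\Big)^2,
 \qquad \Xi=\frac{X}{W}B^{-k}.
\]
The following lemma is the analogue of \cite[Lemma 4.5]{BFM} for our
forms.

\begin{lemma}\label{lem:5.4}
Under the hypotheses of Theorem \ref{thm:5.3}, for all $j\ne l$ we have
\begin{align}
 \sum_x\nu(x)&=(I(F)+o(1))\,\Xi,\label{eq:5.2}\\
 \sum_xf(s_j(x))\nu(x)&=(c_0J(F)+o(1))\,\Xi,\label{eq:5.3}\\
 \sum_xf(s_j(x))f(s_l(x))\nu(x)&\le(4\kappa^{-2}L(F)+o(1))\,\Xi.\label{eq:5.4}
\end{align}
\end{lemma}

\begin{proof}
Each $s_i(x)$ is coprime to $W$. By \eqref{eq:3.1}, a prime dividing two
of them divides some $h\Delta_{ij}$, and so is at most $w$. Hence, when
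we expand $\nu(x)$, only the tuples in the dashed sum of Lemma
\ref{lem:5.2} contribute. All moduli that occur are smaller than $M$, so
they are coprime to the $m_i$. Each such tuple therefore confines $x$ to
one class modulo $q=W\prod_i[d_i,d_i']\le S^{3\kappa}$.

This class contains $X/q+O(1)$ values of $x$. The errors total
$O(S^{2\kappa+o(1)})$, which is $o(\Xi)$ by \eqref{eq:4.1}. Lemma
\ref{lem:5.2}(i) now gives \eqref{eq:5.2}.

For \eqref{eq:5.4}, choose a smooth $G$ supported on $[0,\kappa]$ with
$G(0)=1$ and $\int_0^\infty(G')^2\le2/\kappa$. If $f(s)>0$ then $s$ has
no prime factor up to $S^\kappa$, so
\[
 f(s)\le\bigg(\sum_{e\mid s,\ (e,Z)=1}\mu(e)G\Big(\frac{\log e}{\log S}\Big)\bigg)^2 .
\]
For the same reason we may first impose $d_j=d_l=1$ in $\nu(x)$, and then
apply this bound to $s_j(x)$ and $s_l(x)$. The result is a sum of the
type just evaluated, with $F_{i,\iota}$ replaced by $F_{i,\iota}(0)G$ for
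$i=j,l$. Its errors total $O(S^{6\kappa+o(1)})=o(\Xi)$, and its main term
is $\big(\int(G')^2\big)^2L(F)\,\Xi$.

For \eqref{eq:5.3}, only $d_j=d_j'=1$ contributes. Let
$I_j=(s_j(X),s_j(2X)]$. As $x$ runs over its class modulo $q$, the number
$s=s_j(x)$ runs over those integers of $I_j$ that are congruent to
$h\sigma_j$ modulo $m_j$ and lie in a certain reduced class modulo $q$.
By the prime number theorem,
\[
 \Phi:=\sum_{s\in I_j}f(s)=(c_0+o(1))\frac{m_jX}{\log S}.
\]
By Lemma \ref{lem:4.2}(ii), the sum of $f(s_j(x))$ over the class is
\begin{equation}\label{eq:5.5}
 \frac{\Phi}{(m_j-1)\phi(q)}+O\Big(\frac{E(q)}{M}+XS^{-4\kappa}\Big),
\end{equation}
where
\[
 E(q)=\max_{(a,q)=1}\bigg|\sum_{s\in I_j,\ s\equiv a\bmod q}f(s)
 -\frac{\Phi}{\phi(q)}\bigg| .
\]
By Lemma \ref{lem:5.2}(i) in $k-1$ variables, the main terms add up to
$(c_0J(F)+o(1))\Xi$. Each $q$ arises from at most $\tau_{3k}(q/W)$
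tuples, so the terms $XS^{-4\kappa}$ total $O(XS^{-2\kappa+o(1)})=o(\Xi)$.

To treat $E(q)$, write $s=gp$ with $g\in\cG$, and note that $(g,q)=1$.
Apply Lemma \ref{lem:5.1} with $T=S^{4\epsilon}$ and $q_0=W$ at the two
endpoints $t$ of $g^{-1}I_j$. These satisfy $M\le t\le C_1S$, so the
hypotheses hold and $q<t^{1/4}$. Prime powers contribute
$O(tS^{-15\kappa})$ for each $q$. Summing over $g$, we obtain
\[
 \sum_qE(q)\ll\frac{S}{\phi(W)(\log S)^{13k^2}} .
\]
We also have the trivial bound $E(q)\ll S/\phi(q)$, and
$\sum_{d\le S}\tau_{3k}(d)^2/\phi(d)\ll(\log S)^{9k^2}$. By the
Cauchy--Schwarz inequality,
\[
 \frac1M\sum_q\tau_{3k}(q/W)E(q)\ll\frac{X}{\phi(W)(\log S)^{2k^2}}=o(\Xi).
 \qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:5.3}]
Put $y=\kappa(\log k)/(2K)$. Take a multiple $k\ge 3$ of $K$ so large
that Lemma \ref{lem:5.2}(ii) applies and $c_0y\ge2$. Choose $x$ at random
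with probability proportional to $\nu(x)$, and let $Y$ be the sum of
$f(s_j(x))$ over one block. Since $0\le f\le1$, Lemmas \ref{lem:5.2}(ii)
and \ref{lem:5.4} give, for large $N$,
\[
 \EE Y\ge c_0y/2\ge1,\qquad \EE Y^2\le\EE Y+8y^2/\kappa^2 .
\]
Hence
\[
 \PP(Y>0)\ge\frac{(\EE Y)^2}{\EE Y^2}
 \ge\Big(1+\frac{32}{(c_0\kappa)^2}\Big)^{-1}>\rho .
\]
So the expected number of blocks with $Y>0$ exceeds $\rho K$.
\end{proof}

\section{An Erd\H{o}s--Rankin type construction}

We sieve at random with the small primes. For the larger primes we choose
progressions that have survived in full, weighted by the reciprocal of
the probability that they do so. This weighting comes from
\cite{FGKMT,FKMPT}, and it is also used in the tilted sieve (see
\cite{FRE}). In the version below, a progression of length $n$ need only
survive the primes beyond $n^3$. The gains from the dyadic ranges of $n$
then form a divergent series.

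\begin{lemma}\label{lem:6.1}
Fix positive integers $k$, $E$, $H$, and let $w$ be sufficiently large.
Let $\cP$ be the set of primes up to $w$, with at most one omitted. For
$p\in\cP$ let $F_p$ be a proper subset of $\ZZ/p\ZZ$ with $|F_p|\le k$.
For $1\le e\le E$ let $A_e$ and $B_e$ be integers, where $A_e$ has no
prime factor up to $w$. Write $c_p(e,t)$ for the solution $x\bmod p$ of
\[
 A_ex+B_e+t\equiv0\bmod p,
\]
and say that $p$ \emph{blocks} $(e,t)$ if $c_p(e,t)\in F_p$.

Let $V$ be a set of pairs $(e,t)$ with $1\le t\le Hw$, each blocked by at
most $\sqrt w$ primes of $\cP\cap(\sqrt w,w]$. Then there is an integer
$b$ such that $b\bmod p\notin F_p$ for all $p\in\cP$, and for each
$(e,t)\in V$ some $p\in\cP$ divides $A_eb+B_e+t$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem it is enough to choose classes
$b_p\notin F_p$ such that each $v\in V$ is \emph{covered}, meaning that
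$c_p(v)=b_p$ for some $p$. A prime for which we make no choice receives
any class outside $F_p$. For each $e$, the map $t\mapsto c_p(e,t)$ is a
bijection modulo $p$.

All primes in this proof belong to $\cP$. Put $z=\sqrt w$ and
\[
 \sigma(u)=\prod_{u<\ell\le z}\Big(1-\frac1\ell\Big)
 \asymp\frac{\log u}{\log w}\qquad(2\le u\le z).
\]
We use constants $y\ge 4k$, $j_0$ and $j_1$, which are chosen in that
order and depend only on $k,E,H$. We take $j_0$ with $2^{j_0}\ge y$.
Implied constants in $O$, $\ll$ and $\asymp$ are absolute in this proof,
and $o(1)$ refers to $w\to\infty$.

\medskip\noindent\emph{Step 1: a random sieve.}
For $y<\ell\le z$ choose $b_\ell\in\ZZ/\ell\ZZ$ uniformly and
independently. Say that $\ell$ \emph{hits} $(e,t)$, for any $t\in\ZZ$, if
$c_\ell(e,t)=b_\ell$. Call $(e,t)$ a \emph{survivor} if no such $\ell$
hits it; this has probability $\sigma(y)$.

At the end we shall replace any $b_\ell$ that lies in $F_\ell$. A
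non-survivor $v$ can then become uncovered only if it is blocked by every
prime that hits it. This has probability
\[
 \sigma(y)\bigg(\prod_{\substack{y<\ell\le z\\ \ell\text{ blocks }v}}
 \Big(1+\frac1{\ell-1}\Big)-1\bigg).
\]
Expand the product and sum over $v\in V$. With $d$ running over
squarefree products of primes in $(y,z]$, the expected number of such $v$
is at most
\begin{equation}\label{eq:6.1}
 E\sigma(y)\sum_{d>1}\frac{k^{\omega(d)}}{\phi(d)}\Big(\frac{Hw}{d}+1\Big)
 \ll EHw\,\sigma(y)\Big(\frac ky+o(1)\Big).
\end{equation}

\medskip\noindent\emph{Step 2: surviving progressions.}
Let $\cQ$ be the set of primes in $(2^{-j_1}w,2^{-j_0}w]$. For
$p\in\cQ$ with $2^{-j}w<p\le2^{1-j}w$, put $n_p=2^jH$ and $y_p=n_p^3$.
Thus $pn_p\ge Hw$ and $y_p\ge y$. For $1\le a\le p$, let $G(p,e,a)$ be
the event that none of the pairs
\[
 (e,a+ip)\qquad(0\le i<n_p)
\]
is hit by a prime in $(y_p,z]$. Its probability is
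\[
 \pi_p=\prod_{y_p<\ell\le z}\Big(1-\frac{n_p}{\ell}\Big)=w^{-o(1)}.
\]
Let $R(p,e)$ be the number of $a$ for which $G(p,e,a)$ occurs.

Given the outcome of Step 1, let the primes $p\in\cQ$ act independently
as follows. For each $e$ with $R(p,e)\le yp\pi_p$, and each $a$ for which
$G(p,e,a)$ occurs, select $(e,a)$ with probability $1/(Eyp\pi_p)$. These
probabilities sum to at most $1$. If $(e,a)$ is selected and $p$ does not
block it, set $b_p=c_p(e,a)$.

Fix $v=(e,t)\in V$, and let $\PP_v$ and $\EE_v$ be conditional on $v$
being a survivor. Write $G_p=G(p,e,a)$, where $a\equiv t\bmod p$. Then
$v$ is one of the $n_p$ pairs in the definition of $G_p$, so
$\PP_v(G_p)=\pi_p/\sigma(y_p)$. Put
\[
 Y=\sum_{p\in\cQ}\frac{\one_{G_p}}{p\pi_p},\qquad
 \Gamma=\EE_vY=\sum_{p\in\cQ}\frac1{p\,\sigma(y_p)}
 \asymp\sum_{j_0<j\le j_1}\frac1{j+\log H}.
\]
The last series diverges with $j_1$. We choose $j_1$ so that
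$\Gamma\ge3Ey\log y$.

We first bound the variance of $Y$. Let $p\ne p'$ and
$y^*=\max\{y_p,y_{p'}\}$. For $y^*<\ell\le z$ let $\gamma_\ell$ be the
number of pairs $(i,i')$ with
\[
 0<|i|<n_p,\qquad0<|i'|<n_{p'},\qquad\ell\mid ip-i'p'.
\]
Under $\PP_v$ the class $b_\ell$ is uniform on $\ell-1$ values. The
events $G_p$ and $G_{p'}$ exclude $n_p-1$ and $n_{p'}-1$ of these values,
with at most $\gamma_\ell$ in common. Since
$1-\alpha-\alpha'\le(1-\alpha)(1-\alpha')$ for $\alpha,\alpha'\ge0$, it
follows that
\begin{equation}\label{eq:6.2}
 \frac{\PP_v(G_p\cap G_{p'})}{\PP_v(G_p)\PP_v(G_{p'})}
 \le\prod_{y^*<\ell\le z}\Big(1+\frac{2\gamma_\ell}{\ell}\Big)
 =\sum_d\frac{2^{\omega(d)}}{d}\prod_{\ell\mid d}\gamma_\ell ,
\end{equation}
where $d$ runs over squarefree products of primes in $(y^*,z]$.

Fix $p'$ and average over $p$ in one dyadic range. The product
$\prod_{\ell\mid d}\gamma_\ell$ is a sum of at most
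$(4n_pn_{p'})^{\omega(d)}$ indicator functions of classes $p\bmod d$. If
$d\le\sqrt w$, each class contains a proportion $O(1/\phi(d))$ of the
primes in the range, by the Brun--Titchmarsh inequality. If $d>\sqrt w$,
the proportion is at most $w^{-1/2+o(1)}$, and these $d$ contribute
$o(1)$ in total. So the terms $d>1$ in \eqref{eq:6.2} contribute on
average
\[
 \ll\prod_{\ell>y^*}\Big(1+\frac{8n_pn_{p'}}{\ell(\ell-1)}\Big)-1+o(1)
 \ll\frac{n_pn_{p'}}{y^*}+o(1)\ll\frac1y .
\]
The terms $p=p'$ contribute $o(1)$ to $\EE_vY^2$. Hence the variance of
$Y$ is $O(\Gamma^2/y)$, and
\begin{equation}\label{eq:6.3}
 \PP_v(Y<3\Gamma/4)\ll1/y .
\end{equation}

Next we consider the restriction on $R(p,e)$. The argument that gave
\eqref{eq:6.2} also gives
\[
 \PP\big(G(p,e,a')\mid G(p,e,a)\big)
 \le\pi_p\prod_{y_p<\ell\le z}\Big(1+\frac{2\gamma_\ell'}{\ell}\Big),
\]
where $\gamma'_\ell$ counts the pairs $0\le i,i'<n_p$ with
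$\ell\mid a-a'+(i-i')p$. We expand the product and sum over $a'\le p$.
Given $G_p$, the survival of $v$ depends only on the primes up to $y_p$,
and these do not affect $R(p,e)$. Therefore
\[
 \EE_v\big(R(p,e)\mid G_p\big)
 \le\pi_p\sum_d\frac{(2n_p^2)^{\omega(d)}}{d}\Big(\frac pd+1\Big)
 \le\big(e^{2/n_p}+o(1)\big)p\pi_p\le2p\pi_p .
\]
Let $Y'$ be the part of $Y$ that comes from primes with
$R(p,e)>yp\pi_p$. By Markov's inequality $\EE_vY'\le2\Gamma/y$, and so
\begin{equation}\label{eq:6.4}
 \PP_v(Y'>\Gamma/4)\le8/y .
\end{equation}

The primes of $\cQ$ that block $v$ contribute at most $w^{-1/2+o(1)}$ to
$Y$. Thus, outside the events in \eqref{eq:6.3} and \eqref{eq:6.4}, the
probabilities that the primes of $\cQ$ cover $v$ add up to at least
$\Gamma/(3Ey)\ge\log y$. By independence, $v$ then stays uncovered with
probability at most $1/y$. In all, a survivor stays uncovered with
probability $O(1/y)$.

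\medskip\noindent\emph{Step 3: the remaining pairs.}
Together with \eqref{eq:6.1}, this shows that the expected number of
uncovered elements of $V$ is
\[
 \ll\frac{kEHw\,\sigma(y)}{y}\ll kEH\,\frac{\log y}{y}\cdot\frac{w}{\log w}.
\]
Take $y$ so large that this is at most $w/(4\log w)$, and fix an outcome
that leaves no more than this many. There are $(\frac12+o(1))w/\log w$
unused primes in $(w/2,w]$, and each remaining $v$ is blocked by at most
$\sqrt w$ of them. So we can assign distinct non-blocking primes $p$ to
the remaining $v$, one at a time, and put $b_p=c_p(v)$.
\end{proof}

\section{Deduction of Theorems \ref{thm:1.1} and \ref{thm:1.3}}

\subsection*{Deduction of Theorem \ref{thm:1.3}}

Fix the data of Section \ref{sec:4.1}, and hence $\rho$. Let $U$ be given
by Lemma \ref{lem:4.1} for $\rho$ and $\delta/4$. Let $k$ and $\epsilon$
be given by Theorem \ref{thm:5.3} for $K=|U|$, and put
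$H=\lceil4C/\epsilon\rceil$. Since $S\ge\sqrt N$, we have
$Hw\ge2C\log N$.

Divide $\{1,\dots,k\}$ into equal blocks indexed by $\alpha\in U$, and
put $P=\prod_{p\le k}p$. For a large number $R$ we choose a configuration
with $\bv_j/R\to\alpha$ as $R\to\infty$ whenever $j$ is in the block of
$\alpha$. To do so, take the first coordinates to be distinct primes
congruent to $1$ modulo $P$, using the prime number theorem for
progressions. Take each second coordinate to be a multiple of $P$ that is
not divisible by the first. Define
\[
 \mathcal D=\{(i,j):|\Delta_{ij}/R^2-1|\le\delta/3\}.
\]
Fix $R\ge1$ so large that $(i,j)\in\mathcal D$ whenever $i$ and $j$ lie
in the blocks of vectors $\alpha$ and $\alpha'$ with
$|\det(\alpha,\alpha')-1|\le\delta/4$.

The ratio of consecutive integers of the form $2^a3^{a'}$ tends to $1$.
So if $D\ge D_0$, with $D_0$ large, there is such an integer $h$ with
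$|hR^2/D-1|\le\delta/3$. Then $h\le Hw$, and
\begin{equation}\label{eq:7.1}
 (1-\delta)D\le h\Delta_{ij}\le(1+\delta)D\le Hw
 \qquad((i,j)\in\mathcal D).
\end{equation}
Take the forms $s_j$ supplied by Lemma \ref{lem:4.2}.

We apply Lemma \ref{lem:6.1}, with $\cP$ the set of prime factors of $W$
and $F_p$ the set of roots of $s_1\cdots s_k$ modulo $p$. Certainly
$|F_p|\le k$. If $p\le k$ then $p$ divides every $\Delta_{ij}$, so
$|F_p|=1$ by \eqref{eq:3.1}. Thus $F_p$ is always a proper subset. Let
$e$ run over the pairs $(i,j)\in\mathcal D$, put $A_ex+B_e=m_js_i(x)$,
and let $V$ consist of the pairs $(e,t)$ with $0<t<h\Delta_{ij}$.

Suppose that $p$ blocks $(e,t)\in V$. Then $p$ divides both
$m_js_i(x)+t$ and $s_l(x)$, for some $x$ and $l$. If $l=i$ then
$p\mid t$, and if $l=j$ then $p\mid h\Delta_{ij}-t$. For any other $l$,
the prime $p$ divides
\[
 m_l\big(m_js_i(x)+t\big)-m_im_js_l(x)=h\Delta_{li}m_j+tm_l .
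\]
By Lemma \ref{lem:4.2}(iii), at most $4+kw^{1/4}\le\sqrt w$ primes in
$(\sqrt w,w]$ block $(e,t)$.

Lemma \ref{lem:6.1} therefore gives $b$ with $(s_j(b),W)=1$ for all $j$,
and with the following property. If $x\equiv b\bmod W$ and
$(i,j)\in\mathcal D$, then every integer strictly between $m_js_i(x)$ and
$m_is_j(x)$ has a prime factor at most $w\le\log N$.

By Theorem \ref{thm:5.3} there is such an $x\in(X,2X]$ for which more
than $\rho|U|$ blocks contain an index $j$ with $f(s_j(x))>0$. By the
choice of $U$ and $R$, some $(i,j)\in\mathcal D$ has both $f(s_i(x))>0$
and $f(s_j(x))>0$. Put
\[
 n=m_js_i(x),\qquad n'=m_is_j(x).
\]
Both numbers lie in $\cE(\Theta)$ by \eqref{eq:4.2}, and
$N=MS\le n\ll N$. Finally $n'-n=h\Delta_{ij}$ by \eqref{eq:3.1}, and
\eqref{eq:7.1} completes the proof. \qed

\subsection*{Deduction of Theorem \ref{thm:1.1}}

Let $\beta>0$ and $0<\delta<1$. Apply Theorem \ref{thm:1.3} with
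$C=\beta+1$ and $D=\beta\log N$. Since $\theta_1$ is bounded away from
$0$ on $\Theta$, the integers between $n$ and $n'$ do not belong to
$\cE(\Theta)$ when $N$ is large. So $n$ and $n'$ are consecutive in
$\cE(\Theta)$. As $\log n=\log N+O(1)$, letting $N\to\infty$ gives a
limit point in $[(1-\delta)\beta,(1+\delta)\beta]$. The set of limit
points is closed in $[0,\infty]$, and $\beta$ and $\delta$ are arbitrary,
so it is all of $[0,\infty]$. \qed

\section{Concluding remarks}

Theorem \ref{thm:1.3} is uniform in $D$. Consequently $\log e_n$ may be
replaced in Theorem \ref{thm:1.1} by $g(e_n)$, for any nondecreasing
unbounded function $g$ with $g(x)\ll\log x$ and $g(2x)\sim g(x)$.

The assumption $r\ge2$ is used to split off the multipliers $m_j$. For
the primes, every multiplier would have to be $1$. The vectors would then
lie on a line, and their determinants would be ordinary differences. In
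that setting Lemma \ref{lem:4.1} is false once $\rho<1/2$ and $\delta$ is
small: a suitable translate of $[0,1-2\delta)+2\ZZ$ contains a proportion
at least $1/2-\delta$ of any finite set of reals, and no two of its
points have a difference within $\delta$ of $1$. A proof of Erd\H{o}s's
conjecture along these lines would therefore need further information
about the primes.

The identity \eqref{eq:3.1} brings only two products close together at a
time. We do not know whether Theorem \ref{thm:1.1} extends to chains of
two or more consecutive gaps.

\end{document}
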